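\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\PG}{PG}

\title{The Last Failure of the Griesmer Bound:\\ Weighted Hyperplane Arrangements and the Threshold $D_{q,k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed prime power $q$ and a fixed dimension $k$, the Griesmer bound gives the exact length of the shortest linear code for all but finitely many minimum distances. Let $D_{q,k}$ be the largest exception. In 1997 Maruta found $D_{q,k}$ for $k$ up to about $q/2$. In characteristic $2$, to our knowledge, the general range has not been extended since. This paper contains the following results.
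(1) We prove that $D_{q,k}=(k-2)q^{k-1}-(k-1)q^{k-2}$ for all $3\le k\le q$. We also determine $D_{q,q+1}$ for every $q\ge3$, and $D_{q,k}$ for all $3\le k\le 3q-2$ when $q$ is an odd prime.
(2) We prove a rank bound for hyperplanes with fractional weights. If the total weight is an integer $t<q$ and the weight through every vector is an integer, then the intersection of the hyperplanes has codimension at most $t$.
(3) We deduce sharp bounds on the dimension of short divisible codes.
\end{abstract}

\noindent\textbf{Keywords:} Griesmer bound, optimal linear codes, minihypers, divisible codes, hyperplane coverings

\noindent\textbf{Mathematics Subject Classification:} 94B65; 94B05; 51E21; 51E22

\section{Introduction}

A \emph{linear code} of length $n$ and dimension $k$ over $\F_q$ is a $k$-dimensional subspace of $\F_q^n$. Its \emph{minimum distance} is the least number of nonzero coordinates in a nonzero codeword. Let $n_q(k,d)$ be the smallest length of a $k$-dimensional code with minimum distance at least $d$. The \emph{Griesmer bound} \cite{Gr,SS} states that
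\[
n_q(k,d)\ \ge\ g_q(k,d):=\sum_{j=0}^{k-1}\left\lceil d/q^j\right\rceil .
\]
For fixed $q$ and $k$, equality holds for all large $d$ \cite{SS,BM,Hi}. So for $q,k\ge3$ one asks, much as in the Frobenius coin problem, for the last exception
\[
D_{q,k}=\max\{d:\ n_q(k,d)>g_q(k,d)\}.
\]
This paper determines $D_{q,k}$ whenever $k\le q+1$, and in a range about three times as long over prime fields.

Put $v_j=(q^j-1)/(q-1)$. Every $d\ge1$ has a unique expansion
\begin{equation}\label{exp}
d=s\,q^{k-1}-\sum_{i=1}^{t}q^{k-1-c_i},\qquad 1\le c_1\le\dots\le c_t\le k-1,
\end{equation}
in which no value occurs more than $q-1$ times among the $c_i$. Here $s=\lceil d/q^{k-1}\rceil$, and the sum is the base $q$ expansion of $sq^{k-1}-d$. In this notation
\begin{equation}\label{len}
g_q(k,d)=s\,v_k-\sum_{i=1}^t v_{k-c_i}.
\end{equation}

\subsection*{Motivation and earlier work}

Formula \eqref{len} suggests a construction: take $s$ copies of the projective space $\PG(k-1,q)$ and delete subspaces of codimensions $c_1,\dots,c_t$. This idea is due to Solomon and Stiffler \cite{SS}. Belov, Logachev and Sandimirov \cite{BLS} found when the subspaces can be fitted in (see \cite{Hi} for general $q$), namely when
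\begin{equation}\label{belov}
t\le s\qquad\text{or}\qquad c_1+\dots+c_{s+1}\ge k .
\end{equation}
This gives an upper bound on $D_{q,k}$. The difficulty lies in the lower bound, because the deleted multiset, called a \emph{minihyper} \cite{Ha}, need not be a sum of subspaces.

For $k\le q$ the last distance that violates \eqref{belov} is
\begin{equation}\label{maruta}
d=(k-2)q^{k-1}-(k-1)q^{k-2}.
\end{equation}
Maruta \cite{Ma} proved that the Griesmer bound is not attained at this distance if $q\ge k$ and $k\in\{3,4,5\}$, or if $k\ge6$ and $q\ge 2k-3$. Klein \cite{Kl} and Klein and Metsch \cite{KM} extended his theorem to further families of distances. Kawabata and Maruta \cite{KaM} considered the problem of finding $D_{q,k}$ in general and solved it for $q=3$ and $k\le9$. For $k>q\ge3$ only such small cases seem to be known.

The minihyper belonging to \eqref{maruta} has the parameters of a sum of $t=k-1$ hyperplanes. Let $p$ be the characteristic of $\F_q$. Building on the planar case \cite{HW,LS}, Landjev and Vandendriessche \cite{LV} showed that such a minihyper is a nonnegative \emph{rational} combination of hyperplanes, and that the coefficients are integers if $t\le q-q/p$. It follows that \eqref{maruta} equals $D_{q,k}$ for $k\le q-q/p+1$. For even $q$ this is again the range $q\ge2k-3$.

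That approach cannot go further, since fractional coefficients occur as soon as $t>q-q/p$ \cite{LV}. For example, when $q$ is even one can give the coefficient $1/2$ to each of the $q+2$ lines of a dual hyperoval. Zhang and Liang \cite{ZL} recently found the least $t$ at which each possible denominator occurs. We keep the description by rational combinations. Rather than classify the fractional examples, we show that their hyperplanes must still have a common point.

\subsection*{Our results}

There are four results. The first follows from the second, which in turn rests on the other two.

\begin{enumerate}
\item Our main theorem gives the threshold, together with the optimal length at the threshold.

\begin{theorem}\label{thm:threshold}
Let $q\ge3$ be a prime power. Suppose that $3\le k\le q+1$, or that $q$ is prime and $3\le k\le 3q-2$. Write $k-1=a+2b$ with integers $a,b\ge0$, where $a\le q-1$ is as large as possible. Then
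\begin{equation}\label{formula}
D_{q,k}=(a+b-1)q^{k-1}-a\,q^{k-2}-b\,q^{k-3},
\end{equation}
and $n_q(k,D_{q,k})=g_q(k,D_{q,k})+1$. In particular,
\[
D_{q,k}=(k-2)q^{k-1}-(k-1)q^{k-2}\qquad\text{for all } 3\le k\le q.
\]
\end{theorem}

This settles all the cases with $q\ge k$ that were left open in \cite{Ma,LV}. The first of them are $q=8$ and $k=6,7,8$. The proof is in Section \ref{sec:threshold}. Section \ref{sec:values} lists some values and says what is not covered.

\item Second, we prove a converse to the classical construction.

\begin{theorem}\label{thm:converse}
Let $k\ge3$ and let $d$ have the expansion \eqref{exp} with $t=s+1$. Assume that
\begin{itemize}
\item[(i)] $t\le q-1$, or
\item[(ii)] $q$ is an odd prime and $c_t\le2$.
\end{itemize}
Then $n_q(k,d)=g_q(k,d)$ if and only if $c_1+\dots+c_t\ge k$. If $c_1+\dots+c_t=k-1$, then $n_q(k,d)=g_q(k,d)+1$.
\end{theorem}

Case (ii) fails for $q=2$, as the even weight code of length $5$ shows. Theorem \ref{thm:converse} is proved in Section \ref{sec:converse}.

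\item Third, we bound the rank of a weighted arrangement. An \emph{arrangement} $\mu$ on a finite-dimensional $\F_q$-space $V$ assigns a real \emph{mass} $\mu(H)\ge0$ to each linear hyperplane $H$. The hyperplanes of positive mass are its \emph{members}. We write $|\mu|$ for the total mass and $\rank\mu$ for the codimension of the intersection of the members. The arrangement is \emph{integral} if
\[
w(y)=\sum_{H\not\ni y}\mu(H)
\]
is an integer for every $y\in V$. Put $\theta(c)=1+q^{-1}+\dots+q^{1-c}$.

\begin{theorem}\label{thm:rank}
Let $c_1,\dots,c_t$ be positive integers with $t\le q-1$. Every integral arrangement of total mass $\theta(c_1)+\dots+\theta(c_t)$ has rank at most $c_1+\dots+c_t$.
\end{theorem}

Section \ref{sec:rank} contains the proof, which is elementary. A code is \emph{$\Delta$-divisible} if all its weights are multiples of $\Delta$, and it has \emph{full support} if no coordinate vanishes identically. Giving mass $1/\Delta$ to the kernel of each coordinate, we obtain the following.

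\begin{corollary}\label{cor:div}
A $\Delta$-divisible code over $\F_q$ with full support and length $t\Delta$, where $t\le q-1$ is an integer, has dimension at most $t$.
\end{corollary}

For $q=p^h$ and $\Delta=p^e$, Ward's divisible code bound \cite{W1} gives $t(1+e/h)$ here. Direct sums of repetition codes attain our bound. For $t=q$ there is no bound independent of $\Delta$, as the first order Reed--Muller codes show.

\item Fourth, over prime fields we can pass the limit $t\le q-1$. In Section \ref{sec:prime} we combine Theorem \ref{thm:rank} with the Kneser theorem for codes of Mirandola and Zémor \cite{MZ}.

\begin{theorem}\label{thm:prime}
Let $p$ be an odd prime and let $0\le a,b\le p-1$ be integers. A $p$-divisible code over $\F_p$ with full support and length $pa+(p+1)b$ has dimension at most $a+2b$.
\end{theorem}

Equality holds for the direct sum of $a$ repetition codes and $b$ two-dimensional simplex codes.
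\end{enumerate}

We use without comment the correspondence between codes of full support and spanning multisets of points in $\PG(k-1,q)$; see \cite{Hi,Ku}.

\section{Proof of Theorem \ref{thm:rank}: Coverings by hyperplanes}\label{sec:rank}

Let $\mu$ be an arrangement on $V$ and let $Y$ be a subspace. The \emph{restriction} $\mu^Y$ gives a hyperplane $K$ of $Y$ the mass $\sum_{H\cap Y=K}\mu(H)$. Members containing $Y$ are discarded. The function $w$ of $\mu^Y$ is the restriction to $Y$ of that of $\mu$, so $\mu^Y$ is integral whenever $\mu$ is. Clearly
\begin{equation}\label{subadd}
\rank\mu\le\codim Y+\rank\mu^Y .
\end{equation}

We begin with a standard fact: a covering by hyperplanes contains many linear dependencies.

\begin{lemma}\label{lem:cover}
Suppose that an $\F_q$-space $U$ is the union of $N$ of its hyperplanes, not necessarily distinct, whose intersection has codimension $r$. Then $N\ge r+q-1$.
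\end{lemma}

\begin{proof}
Factor out the intersection and use $r$ of the defining linear forms as coordinates. The other $N-r$ hyperplanes must cover $(\F_q^*)^r$. Each of them contains at most $(q-1)^{r-1}$ points of this set.
\end{proof}

In the next two statements $\mu$ is integral and $|\mu|=t$ is an integer. Then
\[
F(y)=t-w(y)=\sum_{H\ni y}\mu(H)
\]
is an integer for every $y\in V$.

\begin{lemma}\label{lem:member}
Let $t\le q-1$ and let $H$ be a member of mass $\beta$.
\begin{itemize}
\item[(i)] The minimum of $F$ on $H$ is $\lceil\beta\rceil$.
\item[(ii)] $\beta\ge1/(q-1)$.
\item[(iii)] If $\beta$ is not an integer, then $\mu$ has at least $q+1$ members.
\end{itemize}
\end{lemma}

\begin{proof}
On $H$ we have $F\ge\beta$, hence $F\ge\lceil\beta\rceil\ge1$. The average of $F$ over $H$ is $\beta+(t-\beta)/q$. It is less than $\beta+1$, which gives (i). It is at least $1$, so $(q-1)\beta\ge q-t\ge1$, which gives (ii). If $\beta$ is not an integer, then $F>\beta$ on $H$. So the other members cover $H$, and by Lemma \ref{lem:cover} there are at least $q$ of them.
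\end{proof}

The main step is the case $c_1=\dots=c_t=1$ of the theorem.

\begin{proposition}\label{prop:core}
An integral arrangement whose total mass is an integer $t\le q-1$ has rank at most $t$.
\end{proposition}

\begin{proof}
We may assume $t\ge1$. Let $H_0$ be a member of least mass $\alpha$. If $\alpha\ge1$, there are at most $t$ members and we are done. So let $\alpha<1$, and put $\delta=q-t\ge1$.

For $y\in H_0$ let $Y(y)$ be the intersection of the members containing $y$, and let $\rho(y)$ be its codimension in $V$. Since $Y(y)\subseteq H_0$ and at most $F(y)/\alpha$ members contain $y$, we have
\begin{equation}\label{trivial}
1\le\rho(y)\le F(y)/\alpha .
\end{equation}
Call $y\in H_0$ \emph{low} if $F(y)\le q\alpha-\delta$, and \emph{high} otherwise.

\medskip\noindent\emph{Step 1. If $y$ is high, then}
\begin{equation}\label{high}
\rho(y)\le F(y)/\alpha-q+1 .
\end{equation}
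Take any $u\in H_0$, and let $M$ be the total mass of the members containing both $y$ and $u$. A member not containing $y$ contains $u+\lambda y$ for exactly one $\lambda\in\F_q$. A member containing $y$ contains these vectors for all $\lambda$ or for none. As $F\ge1$ on $H_0$, we get
\[
q\le\sum_{\lambda\in\F_q}F(u+\lambda y)=qM+t-F(y).
\]
Thus $qM\ge F(y)+\delta>q\alpha$, so some member other than $H_0$ contains both $y$ and $u$. Hence the members through $y$ other than $H_0$ cover $H_0$. There are at most $F(y)/\alpha-1$ of them, and their traces on $H_0$ meet in codimension $\rho(y)-1$ in $H_0$. Now Lemma \ref{lem:cover} gives \eqref{high}.

\medskip\noindent\emph{Step 2. Low vectors exist.}
By Lemma \ref{lem:member}(i), some $y\in H_0$ has $F(y)=1$. If $y$ were high, then \eqref{high} and Lemma \ref{lem:member}(ii) would give $\rho(y)\le0$, contrary to \eqref{trivial}.

\medskip\noindent\emph{Step 3. Restriction at a maximal low vector.}
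Choose a low vector $y$ for which $m=F(y)$ is as large as possible, and put $Y=Y(y)$. Then
\[
1\le m\le q\alpha-\delta<t .
\]
The members containing $Y$ are exactly those containing $y$. So $\mu^Y$ is integral and has integer total mass $t-m\ge1$. Let $K$ be a member of $\mu^Y$ of least mass $\beta$. Then $\mu^Y$ has at most $(t-1)/\beta$ members, and therefore
\begin{equation}\label{rest}
\rank\mu^Y\le(t-1)/\beta .
\end{equation}

Lemma \ref{lem:member}(i), applied to $\mu^Y$, gives a vector $z\in K\subset H_0$ with $F(z)=m+\lceil\beta\rceil$. By the choice of $m$, the vector $z$ is high. It lies in all members through $y$ and in a member whose trace on $Y$ is $K$. Hence $\rho(z)\ge\rho(y)+1$, and \eqref{high} applied to $z$ yields
\begin{equation}\label{jump}
\rho(y)\le\frac{m+\lceil\beta\rceil}{\alpha}-q\le\frac{\lceil\beta\rceil-\delta}{\alpha}.
\end{equation}
Since $\rho(y)\ge1$, this forces $\lceil\beta\rceil>\delta\ge1$, so $\beta>1$. Then $\mu^Y$ has fewer than $q$ members, and Lemma \ref{lem:member}(iii) shows that $\beta$ is an integer.

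\medskip\noindent\emph{Step 4. Conclusion.}
Put $\gamma=\min(\beta,q\alpha)$, so that $1\le\gamma\le q\alpha$. By \eqref{trivial} we have $\rho(y)\le(q\alpha-\delta)/\alpha$. Together with \eqref{jump} this gives $\rho(y)\le(\gamma-\delta)/\alpha$. From \eqref{subadd} and \eqref{rest} we obtain
\[
\rank\mu\le\varphi(\gamma),\qquad\text{where}\quad \varphi(x)=\frac{x-\delta}{\alpha}+\frac{t-1}{x}.
\]
The function $\varphi$ is convex on $[1,q\alpha]$, and $\varphi(1)\le t-1$. Since $\delta-(t-1)/q>\delta-1\ge0$ and $\alpha<1$, we also have
\[
\varphi(q\alpha)=q-\frac1\alpha\Bigl(\delta-\frac{t-1}{q}\Bigr)<q-(\delta-1)=t+1 .
\]
So the integer $\rank\mu$ is less than $t+1$.
\end{proof}

We now prove Theorem \ref{thm:rank} by induction on $c_1+\dots+c_t$. The case $t=0$ is trivial, so let $t\ge1$. For every $y$ we have
\[
w(y)\le|\mu|<tq/(q-1)\le t+1,
\]
while the average of $w$ over $V$ is
\[
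(1-1/q)\,|\mu|=t-\sum_{i}q^{-c_i}>t-1 .
\]
Hence there is a vector $x$ with $w(x)=t$.

Define $\mu'(H)=q\mu(H)$ if $x\in H$, and $\mu'(H)=0$ otherwise. Let $w'$ be the function $w$ of $\mu'$. Counting as in Step 1 gives
\[
\sum_{\lambda\in\F_q}w(y+\lambda x)=w'(y)+(q-1)t,
\]
so $\mu'$ is integral. Its total mass is $q(|\mu|-t)=\sum_{c_i\ge2}\theta(c_i-1)$. By induction, the intersection $Y$ of its members has codimension at most $\sum_i(c_i-1)$. (If $\mu'$ has no members, then $Y=V$.)

The members of $\mu$ containing $Y$ are exactly those containing $x$. Thus $|\mu^Y|=w(x)=t$, and Proposition \ref{prop:core} gives $\rank\mu^Y\le t$. By \eqref{subadd} we conclude that $\rank\mu\le\sum_ic_i$. \qed

\section{Proof of Theorem \ref{thm:prime}: Divisible codes over prime fields}\label{sec:prime}

For subspaces $S,T\subseteq\F_p^n$, let $ST$ be the span of all coordinatewise products of a vector of $S$ and a vector of $T$. Put $\St(S)=\{x\in\F_p^n: xS\subseteq S\}$. We quote two results.

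\begin{lemma}[Mirandola and Zémor {\cite[Sections 2 and 3]{MZ}}]\label{lem:kneser}
The space $\St(S)$ has a basis of $0/1$ vectors with disjoint supports. For nonzero $S$ and $T$,
\[
\dim ST\ge\dim S+\dim T-\dim\St(ST).
\]
\end{lemma}

\begin{lemma}[Kiermaier and Kurz {\cite[Theorem 1]{KK}}]\label{lem:lengths}
The length of a $p$-divisible code over $\F_p$ with full support is a nonnegative integer combination of $p$ and $p+1$.
\end{lemma}

One extremal case needs a moment computation of a kind that is standard for divisible codes \cite{Ku}. The parameters are those of an ovoid.

\begin{lemma}\label{lem:ovoid}
Let $C$ be a $p$-divisible code over $\F_p$ of length $n=p^2+1$, with full support and no two proportional coordinates. Then $\dim C=4$.
\end{lemma}

\begin{proof}
Let $N$ be the number of zero coordinates of a uniformly random $y\in C$. Then $N\equiv1\pmod p$ and $N\le n$, so
\[
G=(N-1)(N-p-1)(n-N)\ge0 .
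\]
Write $X=N-n/p=\sum_iX_i$, where $X_i=\mathbf 1[y_i=0]-1/p$. The $X_i$ have mean zero and are pairwise independent. For distinct $i,j,l$, the expectation $\E X_iX_jX_l$ is either $0$ or $p^{-2}-p^{-3}$. Therefore
\[
\E X=0,\qquad \E X^2=\frac{n(p-1)}{p^2},\qquad \E X^3\ge\frac{n(p-1)(p-2)}{p^3}.
\]
We have $G=-(X-x_1)(X-x_2)(X-x_3)$, where
\[
x_1=-\frac{p^2-p+1}{p},\qquad x_2=\frac{p-1}{p},\qquad x_3=\frac{n(p-1)}{p}.
\]
Hence
\[
\E G=(x_1+x_2+x_3)\,\E X^2+x_1x_2x_3-\E X^3=\frac{n(p-1)(p-2)}{p^3}-\E X^3\le0 .
\]
So $G$ vanishes identically, and $N\in\{1,p+1\}$ for every $y\ne0$. It follows that
\[
p^{-\dim C}\,p^2(p^2-p)=\E\bigl[(N-1)(N-p-1)\bigr]=\E X^2+x_1x_2=\frac{p-1}{p},
\]
which gives $\dim C=4$.
\end{proof}

We prove Theorem \ref{thm:prime} by induction on the length $n=pa+(p+1)b$ of the code $C$. Put $r=\dim C$. If $a+b\le p-1$, give mass $1/p$ to the kernel of each coordinate. This is an integral arrangement on $C$ of rank $r$ and total mass $a\theta(1)+b\theta(2)$, so Theorem \ref{thm:rank} applies. From now on let $a+b\ge p$. In particular $b\ge1$.

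Suppose first that the coordinates split into two nonempty sets such that both projections $C_1,C_2$ of $C$ are $p$-divisible. By Lemma \ref{lem:lengths}, $C_j$ has length $pa_j+(p+1)b_j$ with integers $a_j,b_j\ge0$. Comparing lengths, we find $b_1+b_2=b+pi$ and $a_1+a_2=a-(p+1)i$ for some integer $i$. Since $a,b\le p-1$, we have $i=0$. By induction,
\[
r\le\dim C_1+\dim C_2\le a+2b .
\]

Now suppose that there is no such splitting. Keep one coordinate from each class of proportional coordinates. This gives a code $S$ of dimension $r$ and length $n'\le n$. Let $m_1,\dots,m_{n'}$ be the sizes of the classes. Divisibility says that
\[
\sum_i m_i\,y_i^{p-1}=0\quad\text{in }\F_p\qquad\text{for all }y\in S .
\]
Because $(p-1)!$ is invertible in $\F_p$, polarization shows that the vectors $y^{p-1}$ with $y\in S$ span $S^{p-1}$. So the vector $(m_i)$ is orthogonal to $S^{p-1}$. It is nonzero modulo $p$, since $\sum_im_i=n\equiv b\pmod p$. Thus $\dim S^{p-1}\le n'-1$.

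Next we claim that $\dim\St(S^{p-1})=1$. Otherwise, by Lemma \ref{lem:kneser}, this space contains the indicator vector of a nonempty proper set $I$ of coordinates. Then $\sum_{i\in I}m_iy_i^{p-1}=0$ for all $y\in S$, and the same holds for the complement of $I$. This is a splitting of the kind we excluded.

For $j\le p-1$ we have $\St(S^j)\subseteq\St(S^{p-1})$. Repeated use of Lemma \ref{lem:kneser} therefore gives $\dim S^{p-1}\ge(p-1)(r-1)+1$. Assume for a contradiction that $r\ge a+2b+1$. Then
\begin{equation}\label{chain}
(p-1)(a+2b)+2\ \le\ (p-1)(r-1)+2\ \le\ n'\ \le\ n=pa+(p+1)b .
\end{equation}
The outer terms give $a\ge(p-3)b+2$. On the other hand, $a\le p-1\le(p-3)b+2$. So equality holds throughout \eqref{chain}. This means that $n'=n$, $r=a+2b+1$, $a=p-1$ and $(p-3)(b-1)=0$.

If $b=1$, then $n=p^2+1$ and $r=p+2\ge5$, which contradicts Lemma \ref{lem:ovoid}. Otherwise $p=3$ and $b=2$, so $n=14$ and $r=7$. The all-one vector is orthogonal to $C^2$, so $C$ is a ternary self-dual code of length $14$. But the length of a ternary self-dual code is divisible by $4$ \cite[Chapter 19]{MS}. \qed

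\section{Proof of Theorem \ref{thm:converse}: From Griesmer codes to arrangements}\label{sec:converse}

We first recall the construction of \cite{SS,BLS,Hi}, with its short proof.

\begin{lemma}\label{lem:belov}
If \eqref{belov} holds, then $n_q(k,d)=g_q(k,d)$. If $t=s+1$ and $c_1+\dots+c_t=k-1$, then $n_q(k,d)\le g_q(k,d)+1$.
\end{lemma}

\begin{proof}
Let $V$ be the space of polynomials over $\F_q$ of degree less than $k$. There are at least $(q^c-q^{c-1})/c\ge q-1$ monic irreducible polynomials of each degree $c$. Choose distinct ones $f_1,\dots,f_t$ of degrees $c_1,\dots,c_t$. Let $U_i\subset V$ consist of the multiples of $f_i$, so that $\codim U_i=c_i$.

Give each projective point $P$ the multiplicity $s-\#\{i:P\subseteq U_i\}$. By \eqref{len}, the multiplicities add up to $g_q(k,d)$. Their sum outside any hyperplane is at least $sq^{k-1}-\sum_iq^{k-1-c_i}=d$. Under \eqref{belov}, no point lies in $s+1$ of the $U_i$. So the multiplicities are nonnegative and define the required code.

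In the second case, the only negative multiplicity is $-1$, at the point spanned by $f_1\cdots f_t$. We raise it to $0$.
\end{proof}

The next lemma attaches an arrangement to a minihyper. When all $c_i$ equal $1$, it is the rational decomposition of \cite{LS,LV}. For a function $f$ on the points of $\PG(k-1,q)$, let $f(H)$ denote its sum over the points of the hyperplane $H$. Put
\[
A=\sum_{i=1}^tv_{k-c_i},\qquad B=\sum_{i=1}^tv_{k-1-c_i},
\]
so that $A=qB+t$.

\begin{lemma}\label{lem:transfer}
Let $f$ be integer-valued with total sum $A$, and suppose that $f(H)\ge B$ for every hyperplane $H$. Then
\[
\mu(H)=\frac{f(H)-B}{q^{k-2}}
\]
is an integral arrangement on $\F_q^k$. It satisfies $w(y)=t-f(\langle y\rangle)$ for $y\ne0$, and $|\mu|=\sum_i\theta(c_i)$.
\end{lemma}

\begin{proof}
A vector $y\ne0$ is avoided by $q^{k-1}$ hyperplanes. Each point other than $\langle y\rangle$ lies on $q^{k-2}$ of these. Hence $w(y)=A-f(\langle y\rangle)-qB=t-f(\langle y\rangle)$. Averaging $w$ over $\F_q^k$, with $w(0)=0$, gives
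\[
(1-1/q)\,|\mu|=q^{-k}\bigl((q^k-1)t-(q-1)A\bigr)=\sum_i(1-q^{-c_i}).
\]
This is the stated value of $|\mu|$.
\end{proof}

By Lemma \ref{lem:belov}, it remains to show that $n_q(k,d)=g_q(k,d)$ implies $\sum_ic_i\ge k$. Take a $k$-dimensional code of length $n=g_q(k,d)$ and minimum distance at least $d$. By the Griesmer bound, it has full support and its minimum distance is exactly $d$. Let $m(P)$ be the number of columns of a generator matrix that span the point $P$, and put $f=s-m$.

By \eqref{exp} and \eqref{len}, the total sum of $f$ is $A$, and $n-d=sv_{k-1}-B$. So
\[
f(H)-B=\bigl(n-m(H)\bigr)-d .
\]
The right side is the weight of a nonzero codeword minus $d$, and is therefore nonnegative. Lemma \ref{lem:transfer} now gives an integral arrangement $\mu$ of total mass $\sum_i\theta(c_i)$. For $y\ne0$ we have $w(y)=t-s+m(\langle y\rangle)\ge1$. So no nonzero vector lies in all members, and $\rank\mu=k$.

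In case (i), Theorem \ref{thm:rank} gives $k\le\sum_ic_i$.

In case (ii), write $q=p$, and let $a$ and $b$ count the $c_i$ equal to $1$ and $2$ respectively. We use Ward's divisibility theorem \cite{W2}: if a code over the prime field $\F_p$ meets the Griesmer bound and $p^e$ divides its minimum distance, then $p^e$ divides all its weights. Here $p^{k-3}$ divides $d$, so every $p\mu(H)$ is an integer.

For each $H$, take $p\mu(H)$ copies of a linear form with kernel $H$. These forms are the coordinates of a code with full support, dimension $\rank\mu=k$ and length $p|\mu|=pa+(p+1)b$. Its weights are the numbers $pw(y)$, so it is $p$-divisible. Theorem \ref{thm:prime} gives $k\le a+2b=\sum_ic_i$. \qed

\section{Proof of Theorem \ref{thm:threshold}: Locating the threshold}\label{sec:threshold}

Let $D$ be the right side of \eqref{formula}. If $k\le q$, then $(a,b)=(k-1,0)$. Otherwise $a\in\{q-2,q-1\}$ and $1\le b\le q-1$. In both cases $a+b\ge2$ and
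\begin{equation}\label{amax}
\min(q-1,k-1)\le a+1 .
\end{equation}

The expansion \eqref{exp} of $D$ has $s=a+b-1$ and $t=a+b$. Exactly $a$ of the $c_i$ equal $1$ and $b$ of them equal $2$, so $\sum_ic_i=k-1$. If $k\le q$, then $t=k-1\le q-1$. If $k=q+1$, then $(a,b)=(q-2,1)$ and $t=q-1$. In the remaining cases $q$ is an odd prime. So Theorem \ref{thm:converse} always applies, and it gives $n_q(k,D)=g_q(k,D)+1$.

Conversely, suppose that $n_q(k,d)>g_q(k,d)$, and let $s,t,c_i$ now refer to the expansion of $d$. By Lemma \ref{lem:belov}, we have $t\ge s+1$ and $c_1+\dots+c_{s+1}\le k-1$. Let $a'$ be the number of ones among $c_1,\dots,c_{s+1}$. Then $a'\le a+1$ by \eqref{amax}, and $2(s+1)-a'\le k-1=a+2b$. Hence
\[
2(s+1-a-b)\le a'-a\le1,
\]
so $s\le a+b-1$. There are three cases.
\begin{itemize}
\item If $s<a+b-1$, then $d\le(a+b-2)q^{k-1}<D$, because $a,b\le q-1$.
\item If $s=a+b-1$ and $a'=a+1$, then $d\le sq^{k-1}-(a+1)q^{k-2}<D$, because $b\le q-1$.
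\item Otherwise $s=a+b-1$ and $a'=a$. The other $b$ terms among $c_1,\dots,c_{s+1}$ have sum at most $2b$, so they all equal $2$. Thus $d\le D$.
\end{itemize}
Therefore $D_{q,k}=D$. \qed

\section{Some values of $D_{q,k}$ and the remaining range}\label{sec:values}

The table lists the first values of $D_{5,k}$ and $D_{8,k}$ beyond the range of \cite{Ma,LV}.

\begin{center}
\begin{tabular}{|c|r|r|r|r|}
\hline
 & $k=6$ & $k=7$ & $k=8$ & $k=9$\\
\hline
$q=5$ & $7\,375$ & $49\,375$ & $259\,375$ & $1\,609\,375$\\
$q=8$ & $110\,592$ & $1\,114\,112$ & $10\,747\,904$ & $87\,818\,240$\\
\hline
\end{tabular}
\end{center}

We have not determined $D_{q,k}$ for $k>q+1$ when $q$ is not prime, nor for $k>3q-2$ when $q$ is prime. An affirmative answer to the following question would extend Theorem \ref{thm:converse} to all $t=s+1$, by the argument of Section \ref{sec:converse}.

\medskip\noindent\textbf{Question.} Let $q\ge3$. Does Theorem \ref{thm:rank} remain true if the hypothesis $t\le q-1$ is replaced by the hypothesis that no value occurs more than $q-1$ times among the $c_i$?

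\end{document}
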